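# The proximity distance of integrally convex functions is not polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\beta_n$ be the least constant such that every $\alpha$-local minimizer of an integrally convex function on $\mathbb Z^n$ lies within $\ell_\infty$-distance $\beta_n(\alpha-1)$ of a global minimizer. The best known bounds were quadratic from below and $(n+1)!/2^{n-1}$ from above. We prove
$$\exp\big(\Omega(n^{1/7})\big)\le\beta_n\le 2^{n-1}.$$
In particular, integrally convex functions have no polynomial proximity theorem. The lower bound uses a form of convex integration, which produces integrally convex functions whose large-scale shape is far from integrally convex.

## 1. Introduction

A *rounding* of $x\in\mathbb R^n$ is a random vector $Y\in\mathbb Z^n$ with $\mathbb EY=x$ and $\|Y-x\|_\infty<1$. For $f:\mathbb Z^n\to\mathbb R\cup\{+\infty\}$, let $\tilde f(x)$ be the minimum of $\mathbb Ef(Y)$ over all roundings of $x$. The function $f$ is *integrally convex* if $\tilde f$ is convex (Favati–Tardella [2]). This class contains nearly all the function classes of discrete convex analysis [10].

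A central question is how much of the theory of M$^\natural$- and L$^\natural$-convex functions extends to this class. Local minima are global [2]. Murota and Tamura proved integral biconjugacy and Fenchel duality with separable functions [12, 13]. The large remaining gap concerns proximity, the property on which scaling algorithms rest.

For a positive integer $\alpha$, call $x\in\operatorname{dom}f$ an *$\alpha$-local minimizer* if $f(x)\le f(x+\alpha d)$ for all $d\in\{0,\pm1\}^n$. Define $\beta_n$ as in the abstract.

**Previous results.** The analogous constant is at most $n$ for L$^\natural$-convex functions [4], M$^\natural$-convex functions [6] and discrete midpoint convex functions [8]. Polynomial proximity theorems also hold for L$_2$- and M$_2$-convex functions [11]. For integrally convex functions, Moriguchi, Murota, Tamura and Tardella [7] proved
$$\Omega(n^2)\le\beta_n\le (n+1)!/2^{n-1}.$$
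Their examples give $(n-2)^2/4$, and they note in [8] that no better lower bound is known. To my knowledge neither bound has been improved.

**New results.**

**Theorem 1.** For all sufficiently large $n$ and all integers $\alpha\ge\alpha_0(n)$, there is an integer-valued integrally convex function on a finite box in $\mathbb Z^n$ such that $0$ is an $\alpha$-local minimizer and every minimizer $x^*$ satisfies
$$\|x^*\|_\infty\ge\alpha\exp(10^{-4}n^{1/7}).$$

**Theorem 2.** $\beta_n\le 2^{n-1}$ for all $n$.

Thus $\log\beta_n=n^{\Theta(1)}$.

Theorem 1 rests on a statement about quadratic forms. We identify a symmetric matrix $H$ with the form $H[x]=x^\top Hx$. Let $\mathcal A$ be the cone of forms $H$ for which some integrally convex $f:\mathbb Z^n\to\mathbb R$ has $f-H[\cdot]$ bounded. Write $\overline{\mathcal A}$ and $\mathcal A^\circ$ for its closure and interior.

**Theorem 3.** For all positive integers $k,m$ and all $b_1,\dots,b_m\in[0,1]$,
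$$\sum_{j=1}^m b_j\,(z_j-t/k)^2+128k^3t^2\in\overline{\mathcal A}.$$

The coefficient of $t^2$ does not depend on $m$. By contrast, $\sum_j(z_j-t/2)^2+wt^2$ is itself integrally convex only if $w\ge m/4$, as the midpoint of $0$ and $(2,1,\dots,1)$ shows.

Section 2 proves Theorem 2. Sections 3 and 4 deduce Theorem 1 from Theorem 3, and Sections 5–7 prove Theorem 3. The use of oscillations in rank-one directions comes from convex integration [3, 9]. The penalization in Section 6 is borrowed from the theory of viscosity solutions [1].

**Notation and standard facts.** For a vector $\xi$ write $\xi^2=\xi\xi^\top$. Matrices carry the trace inner product and the Frobenius norm. A *cube* is a set $c+\{0,\pm1\}^n$ with $c\in\mathbb Z^n$.

* **(F1)** A function whose domain is a box is integrally convex if and only if $\tilde f(\frac{x+y}2)\le\frac12(f(x)+f(y))$ whenever $\|x-y\|_\infty=2$ [2, Proposition 3.3]. So integral convexity can be checked cube by cube.
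* **(F2)** By the definition, $f$ is integrally convex if and only if, for every finitely supported random $X\in\mathbb Z^n$, some rounding $Y$ of $\mathbb EX$ has $\mathbb Ef(Y)\le\mathbb Ef(X)$.

By (F2), integral convexity is preserved by adding a separable convex function. It is also preserved by minimizing over some of the variables, when the minimum is attained (see also [5]). Finally, it is preserved by adding two functions that share only one variable: the two roundings have the same law on that variable, so they can be coupled.

## 2. The upper bound

The key step is a many-variable form of the planar parallelogram inequality of [7].

*Proof of Theorem 2.* Let $0$ be an $\alpha$-local minimizer and let $x^0\in\operatorname{dom}f$. It suffices to find $x^*$ with $f(x^*)\le f(x^0)$ and $\|x^*\|_\infty\le2^{n-1}(\alpha-1)$.

After reflecting coordinates, $x^0\ge0$. Let $x^*$ minimize $f$ on $[0,x^0]$ and have least coordinate sum among such points. Restrict $f$ to $[0,x^*]$, where $x^*$ is the unique minimizer. Suppose for a contradiction that $x^*_1=\|x^*\|_\infty>2^{n-1}(\alpha-1)$.

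Given $d_2,\dots,d_i\in\{0,1\}$, put
$$C_i=\{x\in\mathbb R^n: x_j=d_jx_1\ (2\le j\le i),\ \ 0\le x_j\le x_1\ (j>i)\}.$$
Let $h_i(t)$ be the minimum of $f$ over the integer points of $C_i$ with $x_1=t$. We choose the $d_i$ and integers $T_i>2^{n-i}(\alpha-1)$ so that $h_i(T_i)<h_i(T_i-1)$. For $i=1$ take $T_1=x_1^*$.

Suppose this is done for some $i<n$, and let $y$ attain $h_i(T_i)$. One of the linear forms $\ell=x_{i+1}$ and $\ell=x_1-x_{i+1}$ has $c:=\ell(y)\le T_i/2$. Define
$$g(t,s)=\min\{\tilde f(x):x\in C_i,\ x_1=t,\ \ell(x)\le s\}.$$
This function is convex, and it is nonincreasing in $s$.

For integer $t$, the slice $C_i\cap\{x_1=t\}$ is an integral box, so roundings stay inside it. Hence $g(t,s)<\infty$ implies $g(t,\lfloor s\rfloor)<\infty$. If $s$ is also an integer, the minimum is attained at an integer point, and
$$2g(t,s-\tfrac12)\ge g(t,s-1)+g(t,s).$$
The inequality holds because a rounding of a point with $\ell\le s-\frac12$ has $\ell\le s$, with equality with probability at most $\frac12$.

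Now suppose $g(t,s)<g(t-1,s)$ for integers $t\ge2$ and $s\ge1$. Since $g(0,0)$ and $g(t,s)$ are finite, $g(t',s-1)$ is finite for all integers $0\le t'<t$. Moreover
$$g(t-1,s-1)+g(t-1,s)\le2g(t-1,s-\tfrac12)\le g(t,s)+g(t-2,s-1).$$
Therefore $g(t-1,s-1)<g(t-2,s-1)$.

We have $g(T_i,c)=h_i(T_i)<h_i(T_i-1)\le g(T_i-1,c)$. Applying the last implication $c$ times gives $g(T_i-c,0)<g(T_i-c-1,0)$. Take $T_{i+1}=T_i-c\ge T_i/2$, and choose $d_{i+1}$ so that $\ell=0$ on $C_{i+1}$.

At the end, $h_n(t)=f(td)$ with $d=(1,d_2,\dots,d_n)$, and $T_n\ge\alpha$. By convexity $h_n$ is strictly decreasing on $[0,T_n]$. So $f(\alpha d)<f(0)$, a contradiction. ∎

## 3. From smooth functions to integrally convex functions

**Lemma 4.** Let $g$ be integrally convex on a cube. Suppose $r$ differs there from an affine function by at most $\varepsilon/2$. Then $g+\varepsilon|x|^2+r$ is integrally convex on the cube.

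*Proof.* If $\|x-y\|_\infty=2$, every rounding $Y$ of the midpoint has $\mathbb E|Y|^2\le\frac12(|x|^2+|y|^2)-1$. So $\varepsilon|x|^2$ contributes slack $\varepsilon$ in (F1), and $r$ uses at most $\varepsilon$ of it. ∎

**Lemma 5.**

(a) If $H\in\overline{\mathcal A}$, $D\ge0$ is diagonal and $\varepsilon>0$, then $H+D+\varepsilon I\in\mathcal A^\circ$. In particular $H+D\in\overline{\mathcal A}$.

(b) The sum of two forms in $\overline{\mathcal A}$ that share only one variable is in $\overline{\mathcal A}$.

(c) $\overline{\mathcal A}$ is closed under minimizing over real values of some of the variables.

*Proof.* By Lemma 4, $H'+D+\varepsilon I+E\in\mathcal A$ whenever $H'\in\mathcal A$ and $\|E\|\le\varepsilon/2n$. This gives (a). Part (b) follows from the same property of integrally convex functions.

For (c), forms in $\overline{\mathcal A}$ are positive semidefinite, so $H+\varepsilon I\in\mathcal A$ is positive definite. Its partial minima over integers and over reals differ by a bounded amount. Hence the real partial minimum lies in $\mathcal A$. Let $\varepsilon\downarrow0$. ∎

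The cone $\mathcal A$ need not be convex, so we cannot patch functions together by interpolation. Instead we separate the patches by thin walls on which the function is very convex in every coordinate.

**Proposition 6.** Let $X$ be $\mathbb R^n$ or $[0,T]^n$, with $T$ a positive integer. Let $F\in C^2(X)$. Suppose $H(x)=\frac12\nabla^2F(x)$ is uniformly continuous and takes values in a compact subset of $\mathcal A^\circ$. Then for every $\delta>0$ and every sufficiently large integer $\alpha$ there is an integrally convex $f$ with domain $\mathbb Z^n\cap\alpha X$ such that
$$|f(x)-\alpha^2F(x/\alpha)|\le\delta\alpha^2 .$$

*Proof.* Choose $\varepsilon>0$ and finitely many $H_\nu\in\mathcal A$ such that every $H(x)$ is within $\varepsilon_1:=\varepsilon/10n$ of some $H_\nu+\varepsilon I$. Let $H_\nu[\cdot]+\varphi_\nu$ be integrally convex, with $|\varphi_\nu|\le C$. Put $R=2(C+n\sup\|H\|+\varepsilon)$.

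*The walls.* Let $\rho:\mathbb R\to[0,R]$ be smooth and $1$-periodic, equal to $R$ within distance $\eta$ of $\mathbb Z$, and with mean $\bar\rho\le4\eta R$. Let $\psi$ be periodic with $\psi''=2(\rho-\bar\rho)$. Put $a_{ii}=e_i$, and $a_{ij}=e_i+\eta e_j$ for $j\ne i$. For lengths $\ell_i>0$ chosen below, set
$$\kappa(x)=\sum_{i,j}\ell_i^2\,\psi(a_{ij}\cdot x/\ell_i).$$
Then $\frac12\nabla^2\kappa=D(x)+E(x)$, where $D$ is diagonal with $D_{ii}=\sum_j\rho(a_{ij}\cdot x/\ell_i)\ge0$, and $\|E\|=O(n^2\eta R)$. Fix $\eta$ so small that $\|E\|\le\varepsilon_1$.

Let $O_i$ be the set of $x$ with $\operatorname{dist}(a_{ij}\cdot x/\ell_i,\mathbb Z)>\eta$ for all $j$. Outside $O=\bigcup_iO_i$ we have $D\ge RI$. Since $a_{i1},\dots,a_{in}$ is a basis, $O_i$ is a union of cells of diameter at most $\Lambda\ell_i$, at mutual distance at least $\eta\ell_i$. Here $\Lambda\ge1$ depends only on $n$ and $\eta$. Take $\ell_{i+1}=\eta\ell_i/8\Lambda$ and $\sigma=\eta\ell_n/16$.

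We claim that a sequence in $O_i\cup\dots\cup O_n$ with steps of length at most $\sigma$ has diameter at most $2\Lambda\ell_i$. For $i=n$ the sequence stays in one cell. For $i<n$, use downward induction. Each maximal run outside $O_i$, together with its adjacent terms, has diameter at most $2\Lambda\ell_{i+1}+2\sigma<\eta\ell_i/2$. So all terms in $O_i$ lie in one cell, and the claim follows.

Fix $\ell_1$ so small that $|\kappa|\le\delta/2$ and $H$ varies by at most $\varepsilon_1$ over distances $2\Lambda\ell_1$.

*The function.* Call a cube in $\alpha X$ with centre $c$ *soft* if $c/\alpha\in O$. Join two soft cubes if they meet. For large $\alpha$, the claim shows that $H(c/\alpha)$ varies by at most $\varepsilon_1$ on each connected component. So each component has an index $\nu$ with $\|H(c/\alpha)-H_\nu-\varepsilon I\|\le2\varepsilon_1$ at all its centres. Let $\varphi=\varphi_\nu$ on the cubes of that component, and $\varphi=0$ outside all soft cubes. Define
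$$f(x)=\alpha^2(F+\kappa)(x/\alpha)+\varphi(x).$$
The required approximation holds for large $\alpha$. On a cube with centre $c$, uniformly as $\alpha\to\infty$,
$$f(x)=\text{affine}+(H+D+E)(c/\alpha)[x-c]+\varphi(x)+o(1).$$

On a soft cube, apply Lemma 4 with $g=H_\nu[\cdot]+\varphi_\nu+D(c/\alpha)[\cdot]$. The error is at most $3n\varepsilon_1+o(1)\le\varepsilon/2$. On any other cube, apply it with $g=(D(c/\alpha)-RI)[\cdot]$ and with $R$ in place of $\varepsilon$. The error is at most $R/2$. By (F1), $f$ is integrally convex. ∎

## 4. Theorem 3 implies Theorem 1

Let $q$ be a large integer, $m=q^7$ and $\omega=1200q^4$. Choose $\phi\in C^2(\mathbb R)$ with $\phi(0)=0$, $\phi'(0)=-\frac1{4q}$ and $0\le\phi''\le1$, such that $\phi''$ is supported in $[\frac1{2q},\frac1q]$ and has integral $\frac1{3q}$. Then
$$\theta:=-\min\phi\ge\frac1{8q^2},\qquad \phi(y)\ge\frac{y-4/q}{12q}>0\quad\text{for }y\ge\tfrac12 .$$
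With $s=t+1$, define
$$F(t,z)=s\sum_{j=1}^m\phi(z_j/s)+\omega\,s\log s .$$
Then $F(0)=0$, and $F(d)>0$ for every nonzero $d\in\{0,1\}^{m+1}$. Also $\min_zF=s(\omega\log s-m\theta)$, which is least at
$$s^*=\exp(m\theta/\omega-1)\ge\exp(q/9600-1).$$
Let $X=[0,T]^{m+1}$ with $T=\lceil s^*\rceil$. Every minimizer of $F$ on $X$ has $t=s^*-1$.

We check that $\nabla^2F\in\overline{\mathcal A}$ everywhere on $X$. With $y_j=z_j/s$, the form $s\nabla^2F$ in the variables $(\dot t,\dot z)$ is
$$\sum_j\phi''(y_j)(\dot z_j-y_j\dot t)^2+\omega\dot t^2 .$$
If $\phi''(y)\neq0$, then $k=\lfloor1/y\rfloor$ lies in $[q,2q]$, and
$$(\dot z-y\dot t)^2=ky\,(\dot z-\dot t/k)^2+(1-ky)\dot z^2-y(1/k-y)\dot t^2 .$$
Here $ky\le1$ and $0\le y(1/k-y)\le q^{-3}$. Group the coordinates according to $k$, and note that
$$\omega\ge mq^{-3}+\sum_{k=q}^{2q}128k^3 .$$
Theorem 3, applied to each group, and Lemma 5(a),(b) give $\nabla^2F\in\overline{\mathcal A}$.

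Apply Proposition 6 to $F+\varepsilon|x|^2$ with $\varepsilon$ and $\delta$ small. For all large $\alpha$ we obtain an integrally convex $f$ on $\mathbb Z^{m+1}\cap\alpha X$ with two properties. First, $f(\alpha d)>f(0)$ for all nonzero $d\in\{0,\pm1\}^{m+1}$. Second, every minimizer has $t>\alpha(s^*-2)$.

To make $f$ integer-valued, add a tiny multiple of $|x|^2$, multiply by a large constant and round. This preserves both properties, and it preserves integral convexity by Lemma 4. For general $n$, take $q=\lfloor(n-1)^{1/7}\rfloor$ and fix the extra variables at $0$. ∎

## 5. Stable sets and two waves

From now on we work with inverses of forms. Call an open set $\mathcal U$ of positive definite matrices *stable* if it has the following property. Whenever $\Sigma\succ0$, $\varphi$ is a finite linear combination of sines and cosines of linear forms, and all the matrices $\Sigma+\nabla^2\varphi(p)$ lie in a compact subset of $\mathcal U$, we have $\Sigma\in\mathcal U$.

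**Lemma 7.** For any quadratic form $W$ and linear map $L$, the set
$$\mathcal U=\{\Sigma\succ0:\ W+L^\top\Sigma^{-1}L\in\mathcal A^\circ\}$$
is stable.

*Proof.* The function $g(p)=\frac12\Sigma[p]+\varphi(p)$ is uniformly convex, with bounded second and third derivatives. Its Legendre transform $g^*$ differs from $\frac12\Sigma^{-1}[\cdot]$ by a bounded function. The Hessian of $g^*$ is $(\nabla^2g)^{-1}\circ\nabla g^*$, which is Lipschitz.

So for small $\varepsilon>0$, Proposition 6 applies to $F(x)=W[x]+2g^*(Lx)-\varepsilon|x|^2$ on the whole space. For any one large $\alpha$ it gives $W+L^\top\Sigma^{-1}L-\varepsilon I\in\mathcal A$. Now use Lemma 5(a). ∎

A single oscillation leaves the Hessian unchanged at its zeros. The next lemma uses two oscillations and a corrector to gain at every point.

**Lemma 8.** Let $\mathcal U$ be stable and $\Sigma\succ0$. Let
$$\Psi(Z)=\langle\Theta,Z\rangle+Q(Z)+O(\|Z\|^3)$$
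be continuous near $0$, with $Q$ quadratic. Suppose $\Sigma+Z\in\mathcal U$ for all small symmetric $Z$ with $\Psi(Z)>0$. Suppose also that there are vectors $\zeta_1,\zeta_2$ with
$$\Theta[\zeta_i]=0,\qquad Q(\zeta_i^2)>0,\qquad \zeta_1^\top\Theta\zeta_2\ne0 .$$
Then $\Sigma\in\mathcal U$.

*Proof.* Rescale the $\zeta_i$ so that $Q(x\zeta_1^2+y\zeta_2^2)=x^2+y^2+\gamma xy$ for some $\gamma$. Put $\theta_i=\zeta_i\cdot p$, and for $l=1,2$ let
$$\psi_l(p)=\frac{\sin l\theta_1\,\sin l\theta_2}{2l^2\,\zeta_1^\top\Theta\zeta_2}.$$
Then $\langle\Theta,\nabla^2\psi_l\rangle=\cos l\theta_1\cos l\theta_2$. For
$$\varphi=-\varepsilon(\cos\theta_1+\cos\theta_2)+\varepsilon^2(\tfrac14\psi_2-\gamma\psi_1)$$
we get, uniformly in $p$,
$$\begin{aligned}\Psi(\nabla^2\varphi)&=\varepsilon^2\big(\cos^2\theta_1+\cos^2\theta_2+\tfrac14\cos2\theta_1\cos2\theta_2\big)+O(\varepsilon^3)\\&=\varepsilon^2(1+\tfrac12\cos2\theta_1)(1+\tfrac12\cos2\theta_2)+O(\varepsilon^3).\end{aligned}$$
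For small $\varepsilon$ this is at least $\varepsilon^2/8$. So the matrices $\Sigma+\nabla^2\varphi(p)$ lie in a compact subset of $\mathcal U$. ∎

## 6. The splitting step

This section supplies the reduction from the ratio $1/k$ to the ratio $1/(k-1)$.

A *tree* with finite leaf set $J$ is a laminar family $\mathcal L$ of nonempty subsets of $J$, containing all singletons, with weights $c_B\ge0$ for $B\in\mathcal L$. We require $c_j:=c_{\{j\}}>0$.

Fix integers $k,M\ge2$ and reals $\nu>0$ and $0<h_0\le1/(k-1)$. Fix a tree $(\mathcal L,c^0)$ with all $c^0_j\ge2$. Fix a set $J_0$ of $2kM$ leaves that lie in no non-singleton member of $\mathcal L$.

In $\mathbb R\times\mathbb R^J$, with first coordinate $t$, put
$$d_S=(1,\mathbf 1_S),\qquad \chi_S=(0,\mathbf 1_S),\qquad v=(k,\mathbf 1_J)=(k-1)d_\emptyset+d_J,$$
$$\Sigma(c,h)=\nu\,d_\emptyset^2+\sum_{B\in\mathcal L}c_B\chi_B^2+h\,v^2 .$$
Let $\mathcal D$ be the set of pairs $(c,h)$ with
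$$0\le c\le c^0,\qquad 0\le h\le h_0,\qquad c_j\ge c_j^0-(k-1)(h_0-h)\quad(j\in J).$$
Write $(c,h)\preceq(c',h')$ if $h\le h'$ and $c\le c'$, with equality on singletons. The set $\mathcal D$ is closed downward under $\preceq$.

A *configuration* $\omega$ consists of the following data.

1. A pair $(c,h)\in\mathcal D$.
2. An ordered partition $B_1,\dots,B_p$ of $J$ into members of $\mathcal L$. The parts $B_1,\dots,B_M$ must be singletons from $J_0$, and $c_B=0$ for every $B$ that strictly contains a part.
3. Matrices $Y_1,\dots,Y_p$, as follows. Put $d_i=d_{B_1\cup\dots\cup B_i}$ for $0\le i\le p$. Let $\Gamma_i$ be the segment $[d_{i-1},d_i]$ if $|B_i|=1$, and its two endpoints otherwise. Then $Y_i$ is a nonnegative combination of matrices $\gamma^2$ with $\gamma\in\Gamma_i$, with total coefficient $\tau_i=(Y_i)_{tt}\le1$.

Put $\Sigma(\omega)=\Sigma(c,h)+\sum_iY_i$ and $\tau=\sum_i\tau_i$. The configurations form a compact set, and every $\Sigma(\omega)$ is positive definite. Call $\omega$ *terminal* if $h=0$ or some $\tau_i=1$.

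**Proposition 9.** If a stable set $\mathcal U$ contains $\Sigma(\omega)$ for every terminal $\omega$, then it contains $\Sigma(c^0,h_0)$.

*Proof.* By compactness there is $\eta>0$ such that $\Sigma(\omega)+E\in\mathcal U$ for all terminal $\omega$ and all symmetric $E$ with $\|E\|\le\eta$.

**Step 1.** *Let $(c',h')\in\mathcal D$, and let $E$ be positive semidefinite with $\|E\|\le\eta$. Suppose $\Sigma(c,h)+E\in\mathcal U$ for all $(c,h)\preceq(c',h')$. Then $\Sigma(\omega)+E\in\mathcal U$ for every configuration with $(c,h)\preceq(c',h')$.*

Suppose not. Over all such configurations $\omega$ and all symmetric $\Sigma\notin\mathcal U$, maximize
$$-h+\kappa e^{\lambda\tau}-P\|R\|^2,\qquad R=\Sigma-\Sigma(\omega)-E .$$
The constants are chosen in this order: $P$ large, $\lambda$ large, and $\kappa>0$ small, with $\kappa e^{\lambda|J|}\le1$.

The maximum is attained and is at least $-1$, so $P\|R\|^2\le2$ at a maximizer. The matrices $\Sigma(\omega)+E$ with $\omega$ terminal or $\tau=0$ form a compact subset of $\mathcal U$. Hence, for $P$ large independently of $\lambda$ and $\kappa$, every maximizer has
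$$\Sigma\succ0,\qquad h>0,\qquad \tau>0,\qquad \tau_i<1\ \text{ for all } i.$$

We may assume $c_{B_i}>0$ for every part. Otherwise replace $B_i$ by its maximal proper subsets in $\mathcal L$, and give the two terms of $Y_i$ to the first and last of them. This changes neither $\Sigma(\omega)$ nor $\tau$, and it can be repeated.

*First-order conditions.* Put $\Theta=-2PR$ and $\mu=\kappa\lambda e^{\lambda\tau}>0$. We are free to decrease $h$, to decrease $c_{B_i}$ when $|B_i|>1$, and to add a small multiple of $\gamma^2$ to $Y_i$ for $\gamma\in\Gamma_i$. Optimality therefore gives
$$\Theta[v]\le-1,\qquad \Theta[\chi_{B_i}]\le0\ \ (|B_i|>1),\qquad \Theta[\gamma]\ge\mu\ \ (\gamma\in\Gamma_i).\tag{1}$$
Since $\tau>0$, some $\xi\in\Gamma_i$ occurs in some $Y_i$ with positive coefficient. That coefficient can be moved in both directions, so $\Theta[\xi]=\mu$.

*The form $\Theta$ vanishes on no hyperplane.* By (1), $\Theta$ is positive along the whole polygonal path $d_0,d_1,\dots,d_p$. For a non-singleton part, this holds because $\Theta$ is concave along the corresponding segment. If $\Theta$ vanished on a hyperplane, it would be a product of two linear forms. Both would have one common sign along the path, and hence at $v=(k-1)d_0+d_p$. This contradicts $\Theta[v]<0$.

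*Applying Lemma 8.* For small $Z$, compare the maximizer with the pair obtained by replacing $\Sigma$ by $\Sigma+Z$ and adding $Z_{tt}$ to the coefficient of $\xi^2$. The objective changes by
$$\Psi(Z)=\kappa e^{\lambda\tau}(e^{\lambda Z_{tt}}-1)-P\|R+Z-Z_{tt}\xi^2\|^2+P\|R\|^2 .$$
By maximality, $\Psi(Z)>0$ forces $\Sigma+Z\in\mathcal U$. Since $\Theta[\xi]=\mu$, the linear part of $\Psi$ is $\langle\Theta,Z\rangle$. The quadratic part is
$$Q(Z)=\tfrac12\lambda\mu Z_{tt}^2-P\|Z-Z_{tt}\xi^2\|^2 .$$

The roots of the polynomial $s\mapsto\Theta[\xi+sv]$ have product $\mu/\Theta[v]\in[-\mu,0)$. So there is a simple real root $s$ with $|s|\le\sqrt\mu$. Put $\zeta_1=\xi+sv$. Then $\Theta[\zeta_1]=0$ and $\Theta\zeta_1\ne0$. For small $\mu$,
$$Q(\zeta_1^2)\ge\lambda\mu/4-CP\mu,$$
where $C$ depends only on $k$ and $|J|$. Taking $\lambda>4CP$ and then $\kappa$ small gives $Q(\zeta_1^2)>0$.

Near $\zeta_1$ the set $\{\Theta[\zeta]=0\}$ is a smooth hypersurface, and $Q(\zeta^2)>0$ there. This piece of hypersurface is not contained in the hyperplane $(\Theta\zeta_1)^\perp$. Otherwise it would be open in that hyperplane, and $\Theta$ would vanish on the hyperplane. So it contains a vector $\zeta_2$ with $\zeta_1^\top\Theta\zeta_2\ne0$. Lemma 8 gives $\Sigma\in\mathcal U$, a contradiction.

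**Step 2.** *$\Sigma(c,h)\in\mathcal U$ for all $(c,h)\in\mathcal D$.*

Fix $\delta_0>0$ with $k^2\delta_0(|J|+1)\le\min(\eta,1)$. We use induction on the sum of $\lceil h/\delta_0\rceil$ and the number of non-singletons $B$ with $c_B>0$. If $h=0$, the matrix comes from a terminal configuration. So let $h>0$.

Call the maximal sets of positive weight *blocks*. They partition $J$, and each element of $J_0$ is a block. Choose a random union $S$ of blocks as follows.

* Include each block outside $J_0$ independently with probability $1/k$.
* Independently, let $S\cap J_0$ be a uniformly random subset of size $M$, $2M$ or $3M$. The sizes $M$ and $3M$ each have probability $(1-1/k)/M$.

The size of $S\cap J_0$ has the same mean and variance as $\mathrm{Bin}(2kM,1/k)$. So the indicators of all blocks have mean $1/k$ and are uncorrelated. Hence
$$k^2\,\mathbb E\,d_S^2=v^2+(k-1)\sum_{B\text{ block}}\chi_B^2 .\tag{2}$$

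Let $\delta$ be the minimum of $\delta_0$, $h$, and the numbers $c_B/(k-1)$ over non-singleton blocks $B$. Put $h'=h-\delta$, and obtain $c'$ by lowering the weight of each block by $(k-1)\delta$. Then $(c',h')\in\mathcal D$, and the induction hypothesis applies to every $(c'',h'')\preceq(c',h')$. By (2),
$$\Sigma(c,h)=\Sigma(c',h')+\sum_{l}\pi_l\,d_{S_l}^2,\qquad \pi_l\ge0,\quad\sum_l\pi_l=k^2\delta\le1,$$
where the $S_l$ are the possible values of $S$. Let $E_l$ be the sum of the first $l$ terms $\pi_id_{S_i}^2$. It is positive semidefinite, and $\|E_l\|\le\eta$.

We show by induction on $l$ that $\Sigma(c'',h'')+E_l\in\mathcal U$ for all $(c'',h'')\preceq(c',h')$. This holds for $l=0$. Since $|S_{l+1}\cap J_0|\ge M$, we can order the blocks so that $M$ elements of $J_0$ come first and $S_{l+1}$ is an initial segment. Thus $\Sigma(c'',h'')+\pi_{l+1}d_{S_{l+1}}^2$ is the matrix of a configuration. Step 1 with $E=E_l$ gives the statement for $l+1$. The last value of $l$ gives $\Sigma(c,h)\in\mathcal U$. ∎

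## 7. Proof of Theorem 3

We prove the theorem for the ratio $1/K$. Put $A=8K$.

### 7.1 A family of integrally convex forms

A *layered form of depth $r\le K$* has variables $t_0,\dots,t_r$ and $x_j$ for $j\in V_1\sqcup\dots\sqcup V_r\sqcup U$. Put $a_i=t_{i-1}-t_i$. The form is given as a nonnegative combination of squares of linear forms of three kinds:

1. the forms $t_i$, $a_i$ and $x_j$, and the forms $x_j-x_{j'}$ with $j,j'$ in the same $V_i$;
2. for each $i$, at most one *link* $a_i-x_j$, with $j\in V_i$;
3. *weak* forms $x_j-x_{j'}$, $x_j-a_i/2$ and $x_j-a_i$.

Call $t_i$, $a_i$ or $x_j$ *heavy* if its square has coefficient at least $A$. We require the following.

* The variables $t_0,\dots,t_{r-1}$ are heavy.
* The weak forms have total coefficient at most $8r$, and a weak form $x_j-a_i$ occurs only if $a_i$ is heavy.
* If a link $a_i-x_j$ has coefficient $G$, then $a_i$ is heavy or $x_j^2$ has coefficient at least $\min(G,A)$.

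**Lemma 10.** A layered form $W$ with $U=\emptyset$ becomes integrally convex on setting $t_r=0$.

*Proof.* It suffices to find, for each integer vector $y$ with $\|y\|_\infty\le2$, a $\{0,\pm1\}$-vector $y'\equiv y\pmod2$ with $W[y']\le W[y]$. Indeed, if $w$ is the midpoint of two integer points with difference $y$, then $w\pm y'/2$ is a rounding that verifies (F1).

*Case 1: some heavy form has absolute value at least $2$ at $y$.* Replace each $t_i$ by its parity in $\{0,1\}$. On $V_i$, replace $x_j$ by its parity, negated if the new value of $a_i$ is $-1$.

Every form of the first two kinds now has a value in $\{0,\pm1\}$ of unchanged parity, so its square has not increased. The heavy term has decreased by at least $4A$. Each weak form now has absolute value at most $2$, so the weak terms have increased by at most $4\cdot8r\le4A$.

*Case 2: all heavy forms have values in $\{0,\pm1\}$.* Keep the $t_i$, and replace each $x_j=\pm2$ by $0$. This map is $1$-Lipschitz on $\{-2,\dots,2\}$, and it does not increase the distance to any point of $[-1,1]$. Note that $|a_i|\le2$.

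So the only term that can increase is a link $G(a_i-x_j)^2$ with $x_j=\pm2$ and $a_i$ not heavy. It increases by at most $4G$. In this case $x_j$ is not heavy either, so $x_j^2$ has coefficient at least $G$. That term decreases by at least $4G$. ∎

### 7.2 Networks

An edge of resistance $\rho$ between nodes with values $y,y'$ has energy $(y-y')^2/\rho$. Resistance $0$ forces $y=y'$. A *grounded* node has value $0$.

A tree $(\mathcal L,c)$ is a rooted network with one edge of resistance $c_B$ for each $B\in\mathcal L$, where $B$ is the set of leaves below that edge. Let $\mathcal T(b,z)$ be its least energy when the root has value $b$ and the leaves have values $z$. We use the standard formula
$$\Big(\sum_i\lambda_i\gamma_i^2\Big)^{-1}[y]=\min\Big\{\sum_i s_i^2/\lambda_i:\ \sum_is_i\gamma_i=y\Big\},\tag{3}$$
in which $\lambda_i=0$ forces $s_i=0$. For example,
$$\Sigma(c,h)^{-1}[(t,z)]=\min_b\big\{\mathcal T(b,z)+b^2/h+(t-kb)^2/\nu\big\}.\tag{4}$$

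**Closing step.** Let $W$ be layered of depth $r<K$. Take a network whose nodes include the $x_j$ for $j\in U$, and whose other nodes are new or grounded. Join it to $t_r$ by a single edge. Then $W+2At_r^2$ plus the least energy of this network lies in $\overline{\mathcal A}$.

To see this, we may assume all resistances are positive, since $\overline{\mathcal A}$ is closed. Let $V_{r+1}$ index all ungrounded nodes of the network, and set $t_{r+1}=0$. Write $2At_r^2=At_r^2+Aa_{r+1}^2$, and take the single edge as the link. Now apply Lemma 10 and Lemma 5(c).

### 7.3 The induction

Put $w_1=2A$ and $w_k=w_{k-1}+2Ak^2+6Ak$. Then $w_k\le8Ak^3$.

**Proposition 11.** Let $1\le k\le K$, and let $W$ be layered of depth $r=K-k$. Let $\mathcal T$ be a tree with all $c_j\ge2k$, whose leaves are the variables $x_j$ for $j\in U$ together with some grounded leaves. Then
$$W+\mathcal T(t_r/k,x)+w_k(t_r/k)^2\in\overline{\mathcal A}.$$

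*Proof.* For $k=1$, join the root to $t_r$ by an edge of resistance $\nu$. Apply the closing step and let $\nu\to0$.

Let $k\ge2$. Put $M=6Ak$ and $h_0=1/w_{k-1}\le1/(k-1)$. Attach to the root a set $J_0$ of $2kM$ new grounded leaves, each of resistance $2k$. This adds $6Ak\,b^2$ to $\mathcal T(b,x)$. Let $c^0$ be the weights of the enlarged tree.

Let $L$ map the variables of $W$ to $(t_r,z)$, where $z_j=x_j$ on $U$ and $z_j=0$ on grounded leaves. Put $W'=W+2At_r^2$. We shall prove that
$$W'+L^\top\Sigma(\omega)^{-1}L\in\overline{\mathcal A}\quad\text{for every terminal }\omega.\tag{5}$$

This suffices. For $\varepsilon>0$, the set
$$\{\Sigma\succ0:W'+\varepsilon I+L^\top\Sigma^{-1}L\in\mathcal A^\circ\}$$
is stable by Lemma 7. By (5) and Lemma 5(a), it contains $\Sigma(\omega)$ for all terminal $\omega$. By Proposition 9, it contains $\Sigma(c^0,h_0)$. Letting $\varepsilon,\nu\to0$ and using (4) gives the proposition.

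*The network of a terminal configuration.* If $B_i=\{j\}$ and $0\le\theta\le1$, then
$$\big((1-\theta)d_{i-1}+\theta d_i\big)^2=(1-\theta)d_{i-1}^2+\theta d_i^2-\theta(1-\theta)\chi_{\{j\}}^2 .$$
Hence
$$\Sigma(\omega)=\sum_{l=0}^p\rho_ld_l^2+\sum_Bc'_B\chi_B^2+hv^2,$$
with $\rho_l\ge0$ and $\rho_{i-1}+\rho_i\ge\tau_i$. Here $c'=c$ off the singletons, and $c_j-\frac14\le c_j'\le c_j$. So $c'_j\ge2k-\frac54\ge2(k-1)$ for all $j$, and $c_j'\le2k$ on $J_0$.

By (3), $\Sigma(\omega)^{-1}[(t_r,z)]$ is the minimum of $b^2/h$ plus the energy of the following network, subject to
$$t_r=u_0+(k-1)b .$$
The network has a path $u_0,u_1,\dots,u_{p+1}=b$, in which the edge $u_lu_{l+1}$ has resistance $\rho_l$. For $1\le l\le p$, the subtree formed by $B_l$ and its subsets hangs from $u_l$. Since $\overline{\mathcal A}$ is closed, we may assume all edges of this network have positive resistance.

If $h=0$, then $b=0$ and $u_0=t_r$. The closing step gives (5).

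Now let $h>0$. Then some $\tau_i=1$, so some $\rho_l\ge\frac12$. Introduce the variable $t_{r+1}=(k-1)b$, so that $u_0=a:=a_{r+1}$.

*The start of the path.* Put $u=u_{M+1}$. Each of $u_1,\dots,u_M$ is joined to a grounded leaf with conductance (inverse resistance) at least $1/2k$. These conductances total at least $3A$. Minimizing over $u_1,\dots,u_M$ replaces the part of the network between $a$ and $u$ by
$$G(a-u)^2+ga^2+g'u^2,\qquad G>0,\quad g,g'\ge0 .$$
The voltage–current transfer matrix of this part is
$$\begin{pmatrix}1+g'/G&1/G\\ g+g'+gg'/G&1+g/G\end{pmatrix}.$$
It is also the product of matrices $\left(\begin{smallmatrix}1&\rho\\0&1\end{smallmatrix}\right)$, one for each path edge, and $\left(\begin{smallmatrix}1&0\\1/c'_j&1\end{smallmatrix}\right)$, one for each grounded leaf. Each off-diagonal entry of such a product is at least the sum of the corresponding entries of the factors. Hence
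$$1/G\ge\rho_0+\dots+\rho_M,\qquad g+g'+gg'/G\ge3A .$$
The second inequality implies
$$g\ge A\quad\text{or}\quad g'\ge\min(G,A).\tag{6}$$

*Choosing a cut.* We single out a term $\gamma(y-y')^2$ with $\gamma\le4$, where $y$ is a node on the same side of the cut as $b$.

* **$l>M$.** Take $y=u_{l+1}$, $y'=u_l$ and $\gamma=1/\rho_l$. Let $V_{r+1}$ index $u_{M+1},\dots,u_l$ and the ungrounded nodes of their subtrees. Take $G(a-u)^2$ as the link, which (6) allows.
* **$l\le M$ and $g\ge A$.** Then $G\le2$. Take $y=u$, $y'=a$, $\gamma=G$ and $V_{r+1}=\emptyset$.
* **$l\le M$ and $g<A$.** Then $G\le2$, and $g'\ge G$ by (6). Use the identity
$$G(a-u)^2+Gu^2=2G(u-a/2)^2+Ga^2/2 .$$
Take $y=u$, $y'=a/2$, $\gamma=2G$ and $V_{r+1}=\emptyset$.

In the last two cases, represent any remaining multiple of $u^2$ by grounded leaves at $u$, each of resistance at least $2k$.

Now introduce $16k$ new variables $x_j$ and write
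$$\gamma(y-y')^2=\min_x\sum_j\frac{\gamma}{8k}\big((y-x_j)^2+(x_j-y')^2\big).$$
The terms in $(x_j-y')^2$ are permitted weak terms, with total coefficient $2\gamma\le8$. The terms in $(y-x_j)^2$ attach new leaves of resistance at least $2k$ at $y$.

The form in (5) is therefore a partial minimum of
$$W''+\mathcal T''(b,x)+b^2/h,\qquad b=t_{r+1}/(k-1).$$
Here $W''$ is layered of depth $r+1$, and $\mathcal T''$ is the tree on the side of the cut containing $b$. The ungrounded leaves of $\mathcal T''$ form the new set $U$. Its leaf resistances are at least $2(k-1)$, and $1/h\ge w_{k-1}$. The induction hypothesis and Lemma 5(a),(c) give (5). ∎

To prove Theorem 3, we may assume all $b_j>0$, since $\overline{\mathcal A}$ is closed. Apply Proposition 11 with $k=K$, $W=0$ and the star with resistances $c_j=2K/b_j$. Multiply the resulting form by $2K$. The extra term in $t^2$ then has coefficient $2w_K/K\le128K^3$, and Lemma 5(a) completes the proof. ∎

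## 8. What remains open

The exponent $1/7$ has not been optimized, and I do not know whether $\beta_n=2^{\Theta(n)}$. The proof of Theorem 1 uses compactness and gives no explicit $\alpha_0(n)$. It rules out every proximity bound of the form $\mathrm{poly}(n)\cdot\alpha$, but it does not determine the proximity distance for a fixed scaling unit such as $\alpha=2$.

## References

1. M. G. Crandall, H. Ishii, P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. *Bull. Amer. Math. Soc.* 27 (1992).
2. P. Favati, F. Tardella. Convexity in nonlinear integer programming. *Ricerca Operativa* 53 (1990).
3. M. Gromov. *Partial Differential Relations.* Springer, 1986.
4. S. Iwata, M. Shigeno. Conjugate scaling algorithm for Fenchel-type duality in discrete convex optimization. *SIAM J. Optim.* 13 (2002).
5. S. Moriguchi, K. Murota. Projection and convolution operations for integrally convex functions. *Discrete Appl. Math.* 255 (2019).
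6. S. Moriguchi, K. Murota, A. Shioura. Scaling algorithms for M-convex function minimization. *IEICE Trans. Fundamentals* E85-A (2002).
7. S. Moriguchi, K. Murota, A. Tamura, F. Tardella. Scaling, proximity, and optimization of integrally convex functions. *Math. Program.* 175 (2019). arXiv:1703.10705.
8. S. Moriguchi, K. Murota, A. Tamura, F. Tardella. Discrete midpoint convexity. *Math. Oper. Res.* 45 (2020). arXiv:1708.04579.
9. S. Müller, V. Šverák. Convex integration for Lipschitz mappings and counterexamples to regularity. *Ann. of Math.* 157 (2003).
10. K. Murota. *Discrete Convex Analysis.* SIAM, 2003.
11. K. Murota, A. Tamura. Proximity theorems of discrete convex functions. *Math. Program.* 99 (2004).
12. K. Murota, A. Tamura. Discrete Fenchel duality for a pair of integrally convex and separable convex functions. *Japan J. Indust. Appl. Math.* 39 (2022).
13. K. Murota, A. Tamura. Recent progress on integrally convex functions. *Japan J. Indust. Appl. Math.* 40 (2023). arXiv:2211.10912.
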